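\documentclass[aps,prl,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true]{hyperref}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\D}{\mathcal D}
\newcommand{\Lm}{\mathcal L_m}
\newcommand{\En}{\mathcal E}

\begin{document}

\title{Entangled relativity has no shortest length, at a price}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Entangled relativity has been conjectured to escape the minimal length of quantum gravity because no length can be built from its constants. I show that this count is not sufficient, and replace it with a dynamical result. The semi-classical theory has regular horizonless solutions with arbitrarily large flat regions in which the Planck length $\ell$ is arbitrarily small, while the curvature is negligible everywhere. The price is a redshift $z$: every static, asymptotically flat solution made of elementary quanta and Maxwell fields obeys $\ell\geq\ell_\infty(1+z)^{-1/4}$, and this bound is optimal. The derivation uses a sum rule that gives the on-shell matter Lagrangian of any stable body. It also shows that Solar System data require a nucleon mass nearly independent of $\hbar$, which the standard model does not provide at leading order.
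\end{abstract}
\maketitle

The oldest reason to doubt the spacetime continuum is that one cannot look at it closely. A probe of wavelength $\Delta x$ has a gravitational radius of order $\ell^2/\Delta x$, where $\ell$ is the Planck length, so that no resolution better than $\ell$ seems possible \cite{mead,garay}. Minazzoli has suggested that this conclusion might be avoided in \textit{entangled relativity} \cite{doom,ludwig}, whose path integral is
\be
Z=\int\D g\,\D f\,\exp\left[-\frac{i}{2\epsilon^2}\int d^4_gx\,\frac{\Lm^2(f,g)}{R(g)}\right].\label{eq:PI}
\ee
Here $f$ denotes the matter fields, $d^4_gx=\sqrt{-g}\,d^4x$, the signature is $(-+++)$ and $c=1$. When the geometry is classical, the phase can be traded for
\be
\Theta=\frac1{\epsilon^2}\int d^4_gx\left(\frac{R}{2\kappa^2}+\frac{\Lm}{\kappa}\right),\label{eq:phase}
\ee
where the scalar field $\kappa=8\pi G$ obeys
\be
3\kappa^2\Box\kappa^{-2}=\kappa\,(T-\Lm),\label{eq:SF}
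\ee
with $T$ the trace of the stress-energy tensor. The quantum of action $\hbar=\kappa\epsilon^2$ and the reduced Planck length $\ell=\kappa\epsilon$ are then fields \cite{doom,QoA}. The argument of Ref.~\cite{doom} is that the only constant displayed in Eq.~(\ref{eq:PI}) is an energy, which defines no length. Later work has evaluated the variation of $\hbar$, and hence of $\ell$, around stars \cite{QoA,chehab}. It reaches a few percent for the densest ones, under an assumption on the on-shell value of $\Lm$.

Counting constants cannot settle the matter, however. Add to any $\Lm$ the divergence $\nabla_\mu V^\mu$ of a new vector field, in the manner of Refs.~\cite{HT,kaloper,jirousek}. This introduces no constant. Yet varying $V^\mu$ in Eq.~(\ref{eq:phase}) gives $\partial_\mu\kappa=0$, varying the metric then gives $G_{\mu\nu}=\kappa T_{\mu\nu}$, and varying $\kappa$ only sets $\nabla_\mu V^\mu=T-\Lm$. One is left with general relativity, with the same Planck length at every point, and the usual obstruction applies in full. What matters is whether $\ell$ can be \textit{driven} to small values.

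Can one build a laboratory, in contact with distant observers, in which the Planck length is as small as one wishes? I will show that for Maxwell fields and charged particles the answer is yes, and I will find the optimal trade-off between that length and the redshift of the laboratory. The setting is that of Ref.~\cite{doom}: $g$ and $\kappa$ are classical and follow from Eq.~(\ref{eq:phase}), and vacuum energy is discarded, so that $\kappa$ has no potential.

Large excursions of scalar fields have been studied before. They occur near the horizons of almost extremal dilatonic black holes \cite{GM,GHS,draper}, which also exist in entangled relativity \cite{santos}, and Sen has proposed to use large charged black holes as laboratories with different moduli \cite{sen}. Nicolis found that they are possible inside Newtonian sources, and left open what happens inside relativistic ones \cite{nicolis}. Bounds are known along null geodesics, in terms of their expansion \cite{wall}, and outside spherical black holes \cite{heidenreich}. The bound derived below needs no spatial symmetry, and the solutions that establish its optimality have no horizon.

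\medskip

The first task is to know the source in Eq.~(\ref{eq:SF}). It has so far been obtained from classical models of particles \cite{avelino,pinto} or from a choice of fluid Lagrangian \cite{arruga,chauvineau}, and its derivation from first principles is listed as open in Ref.~\cite{QoA}. It can be read off the path integral. \textit{For any stable body of mass $M$, at rest and with negligible self-gravity,}
\be
\int d^3x\,\langle\Lm-T\rangle=sM,\qquad s:=\frac{\partial\ln M}{\partial\ln\hbar},\label{eq:sum}
\ee
\textit{where the derivative is taken at fixed $\Lm$ and fixed quantum numbers.}

Indeed, this is the Feynman--Hellmann argument \cite{feynman} applied to $\hbar$. In a flat box with constant $\kappa$ and Euclidean period $\beta$, the matter path integral is
\be
\sum_n e^{-\beta\omega_n}=\int\D f\,\exp\left[\frac1\hbar\int d^4x_E\,\Lm\right],
\ee
where the $\hbar\omega_n$ are the energy levels. Differentiating with respect to $1/\hbar$ inserts $\int d^4x_E\,\Lm$ on the right. Matching the coefficients of $\beta e^{-\beta\omega_n}$ gives
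\be
\int d^3x\,\langle\Lm\rangle_n=\hbar^2\,\frac{\partial\omega_n}{\partial\hbar}.
\ee
After subtracting the vacuum and setting $M=\hbar\omega$, the right-hand side is $(s-1)M$.\footnote{If the measure or the regulator depends on $\kappa$, its variation is added to $\Lm$ both here and in Eq.~(\ref{eq:SF}), since both come from varying $\kappa$ in the same matter path integral. The value of $s$ may change, but Eq.~(\ref{eq:sum}) does not.} The stresses of an isolated stationary body integrate to zero, because $\langle T^{ij}\rangle=\partial_k(x^i\langle T^{kj}\rangle)$. Hence $\int d^3x\,\langle T\rangle=-M$, and Eq.~(\ref{eq:sum}) follows.

I will call $s$ the sensitivity of the body. A static classical soliton has $s=0$, which gives back $\Lm=T$ \cite{avelino}. A highly excited string loop has $M^2\propto\hbar$ at fixed level, so that $s=1/2$ and $\Lm=T/2$, as found classically in Ref.~\cite{pinto}. But a quantum of an elementary massive field has
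\be
s=1,\qquad \int d^3x\,\langle\Lm\rangle=0,
\ee
because its frequency is fixed by the linearized field equation, in which $\hbar$ does not appear. This is exact for a free field, and holds at tree level for any $\Lm$. Note also that $\ell/\lambda=M/\epsilon$, where $\lambda=1/\omega$ is the Compton wavelength. The \textit{intrinsic decoupling} $\Lm=T$ \cite{hees} therefore holds for a body exactly when the Planck length is constant in units of its Compton wavelength.

In a slowly varying background, a small body contributes $-\int\omega(\kappa)\,d\tau$ to the phase, as in Eardley's description of compact objects \cite{eardley}. Let us define
\be
u=\ln(\ell/\ell_\infty),\qquad \tilde g_{\mu\nu}=e^{-2u}g_{\mu\nu},
\ee
where the subscript $\infty$ refers to spatial infinity. For such bodies and a suitably normalized Maxwell field, Eq.~(\ref{eq:phase}) becomes, up to a boundary term,
\begin{align}
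\hbar_\infty\Theta={}&\frac1{2\kappa_\infty}\int d^4_{\tilde g}x\left[\tilde R-6(\partial u)^2-e^{-u}F^2\right]\nonumber\\
&-\sum\int\left[M(u)\,d\tilde\tau-qA_\mu dx^\mu\right].\label{eq:EF}
\end{align}
Here $d\ln M/du=s$, and the charges $q$ are constant by gauge invariance. Any static metric can be written as
\be
\tilde g=-e^{2U}dt^2+e^{-2U}h_{ij}dx^idx^j.\label{eq:static}
\ee
Light sent to infinity by a static observer is then redshifted, in the original metric $g$, by $1+z=e^{-U-u}$.

\medskip

The first result limits how far $\ell$ can drop. \textit{Consider a regular static solution without horizon, with $U,u\to0$ at infinity. Let its matter consist of Maxwell fields and of any particles, in any state of motion, with $s\leq\sigma$, where $\sigma\geq1/2$ is a constant. Then, at every point,}
\be
\frac{\ell}{\ell_\infty}\geq(1+z)^{-\nu},\qquad \nu=\frac{\sigma}{3+\sigma}.\label{eq:bound}
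\ee
In particular, $\nu=1/4$ for elementary quanta, and $\nu=1/7$ for the decoupled matter considered in Ref.~\cite{doom}.

To prove it, write the time-time Ricci equation and the scalar equation of Eq.~(\ref{eq:EF}):
\begin{align}
e^{2U}\Delta U&=e^{-u}(\bm E^2+\bm B^2)+\frac{\kappa_\infty}2\sum(\rho+3P),\label{eq:U}\\
e^{2U}\Delta u&=\frac{e^{-u}}6(\bm E^2-\bm B^2)+\frac{\kappa_\infty}6\sum s\,(\rho-3P).\label{eq:u}
\end{align}
The Laplacian is that of $h$, and the sums run over species. The fields $\bm E$ and $\bm B$, the energy density $\rho$ and the mean pressure $P$ are those seen by static observers of $\tilde g$. For particles, $0\leq3P\leq\rho$, so that
\be
s(\rho-3P)\leq\sigma(\rho+3P).
\ee
Likewise $\bm E^2-\bm B^2\leq2\sigma(\bm E^2+\bm B^2)$. Together these give $\Delta(u-\sigma U/3)\leq0$. A superharmonic function that tends to zero at infinity cannot have a negative minimum, and therefore
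\be
u\geq\sigma U/3.\label{eq:uU}
\ee
This is the same as $(3+\sigma)u\geq\sigma(U+u)$, which is Eq.~(\ref{eq:bound}).

\medskip

The second result is that, short of this redshift, nothing stops $\ell$ from dropping. \textit{Fix any constant $s\geq0$ and any length $0<\ell_0<\ell_\infty$. There is a static, asymptotically flat solution without horizon, made of a shell of charged dust of sensitivity $s$ around an exactly flat cavity in which $\ell=\ell_0$. The cavity can be made arbitrarily large while the curvature, the density and the electric field become uniformly small. Moreover, let $\sigma=\max(s,1/2)$. For every $\ell_0$, the ratio of the two sides of Eq.~(\ref{eq:bound}) in the cavity can be brought arbitrarily close to $1$ if $s>1/2$, and below $5/4$ if $s\leq1/2$.} The exponent $\nu$ is thus optimal in every case.

I look for such solutions with a Euclidean $h$. This ansatz goes back to Majumdar and Papapetrou \cite{MP}, and was extended to dilaton gravity in Refs.~\cite{shiraishi,bronnikov}. What makes it useful here is that, in spherical symmetry and for any prescribed $s$, it reduces to two linear equations.

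Let all fields depend on the radius $r$ alone, and let $A_\mu dx^\mu=A\,dt$. Define
\be
H=e^{-U-u/2},\quad Q=H^2A'^2,\quad j=\tfrac12\kappa_\infty e^{-2U}\rho.
\ee
For dust at rest, Eqs.~(\ref{eq:U}) and (\ref{eq:u}) become
\be
\Delta U=Q+j,\qquad \Delta u=\frac Q6+\frac s3\,j.\label{eq:dust}
\ee
The spatial Einstein equations read
\be
R_{ij}(h)=2\partial_iU\partial_jU+6\partial_iu\,\partial_ju-2H^2\partial_iA\,\partial_jA,
\ee
so a flat $h$ solves them provided that
\be
Q=U'^2+3u'^2.\label{eq:Q}
\ee
I take this as the definition of $A'=\sqrt Q/H$. There remain Gauss's law and the balance of forces on the dust,
\be
j_e=\frac{(r^2H^2A')'}{r^2},\qquad j_eA'=j\,(U'+su'),\label{eq:force}
\ee
where $2j_e/\kappa_\infty$ is the charge per unit volume of $h$. The first defines $j_e$. The second then holds identically, since Eqs.~(\ref{eq:dust}) and (\ref{eq:Q}) give
\begin{align}
j_eA'&=\frac{(r^4H^2Q)'}{2r^4H^2}\nonumber\\
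&=U'\Delta U+3u'\Delta u-(U'+u'/2)\,Q\nonumber\\
&=j\,(U'+su').
\end{align}
In the solutions below, $Q=0$ in the cavity, and $Q>0$ elsewhere because $H'<0$ there. Hence $|j_e|\leq jH\sqrt{1+s^2/3}$ by the Cauchy--Schwarz inequality. All the charge is therefore carried by the dust, with a bounded charge-to-mass ratio, which one adjusts by mixing charged and neutral particles.

Now set $w=u-U/6$ and $a=(2s-1)/6$. Thanks to the identity
\be
\tfrac{13}{12}\,(U'^2+3u'^2)=(U'+u'/2)^2+3w'^2,
\ee
Eqs.~(\ref{eq:dust}) and (\ref{eq:Q}) are equivalent to
\begin{gather}
\Delta w=a\,j,\qquad \Delta H+WH=0,\label{eq:linear}\\
W:=3w'^2+(1+s/6)\,j.\nonumber
\end{gather}
The original fields are recovered from
\be
U=-\frac{12\ln H+6w}{13},\qquad u=\frac{12w-2\ln H}{13}.\label{eq:inverse}
\ee

Let $j\geq0$ be bounded and supported in a shell of finite thickness and inner radius $1$, in an arbitrary unit of length. With $w(\infty)=0$, the first of Eqs.~(\ref{eq:linear}) gives
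\begin{gather}
w'=\frac{a\,m}{r^2},\qquad w(0)=-aJ,\label{eq:w}\\
m(r):=\int_0^rj\,r^2dr,\qquad J:=\int_0^\infty j\,r\,dr=\int_0^\infty\frac{m}{r^2}\,dr.\nonumber
\end{gather}
For the second, let $\phi$ solve $\phi''=-W\phi$, with $\phi=r$ in the cavity. Since $W=O(r^{-4})$, the integral $\int rW\,dr$ converges. By the usual Volterra iteration, $\phi'$ then has a limit $k$ at infinity, and it depends continuously on the parameters of $j$, uniformly in $r$. Whenever $\phi'>0$ everywhere and $k>0$, the function
\be
H=\frac{\phi}{kr},\qquad H(0)=\frac1k,
\ee
is positive and tends to one. Eq.~(\ref{eq:inverse}) then gives an asymptotically flat solution on $\mathbb R\times\mathbb R^3$. It has no horizon because $U$ is bounded, and its cavity is flat because $U$ and $u$ are constant there. Both functions are $C^1$ with bounded second derivatives, so the curvature is bounded and there is no surface layer. Two choices of $j$ will be enough.

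Take first $j=\delta$ for $1<r<2$. The quantity $\inf\phi'$ is continuous in $\delta$ and equals one at $\delta=0$. It is negative for large $\delta$, because $\phi$ then oscillates in the shell. Let $\delta_*$ be its first zero. For $\delta\leq\delta_*$ the function $\phi$ is positive, hence concave, so that $\inf\phi'=k$. The solution therefore exists for every $\delta<\delta_*$, and $k\to0$ as $\delta\to\delta_*$. Meanwhile $w$ stays bounded. Indeed, $\phi\geq1$ in the shell, so that
\be
1>1-k=\int_0^\infty W\phi\,dr\geq\delta=\tfrac23J.
\ee
By Eq.~(\ref{eq:inverse}), $u(0)$ goes continuously from $0$ to $-\infty$, and every value of $\ell_0$ is reached. If $s\leq1/2$, the logarithm of the ratio of the two sides of Eq.~(\ref{eq:bound}) in the cavity is
\be
u-\frac{U+u}7=\frac67\,w(0)=\frac{1-2s}7\,J<\frac3{14}<\ln\frac54,
\ee
as announced.

For $s>1/2$ one does better by spreading the dust over many scales. Take $j=\delta/r^2$ for $1<r<e^{J/\delta}$, with $J$ arbitrary and $\delta$ small. Then $m\leq\delta r$, and
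\be
r^2W\leq\eta:=3a^2\delta^2+(1+s/6)\,\delta.
\ee
The function $\xi=1-r\phi'/\phi$ vanishes in the cavity and obeys
\be
r\xi'=-\xi+\xi^2+r^2W.\label{eq:riccati}
\ee
If $\eta<1/4$, the right-hand side is non-negative at $\xi=0$ and negative at $\xi=2\eta$. Hence $0\leq\xi\leq2\eta$, and $\phi'>0$ everywhere. Also $r\xi'\leq-\xi/2+r^2W$, so that $\xi=O(r^{-1/2})$ and $k=\exp(-\int\xi\,dr/r)$ is positive. The solution thus exists for all $J$. Integrating Eq.~(\ref{eq:riccati}) gives
\be
\int_0^\infty\xi(1-\xi)\frac{dr}r=\left(1+\frac s6\right)J+3a^2\int_0^\infty\frac{m^2}{r^3}\,dr,
\ee
where the last integral is at most $\delta J$. Therefore $\ln H(0)=(1+s/6)J\,[1+O(\delta)]$, uniformly in $J$. Eqs.~(\ref{eq:inverse}) and (\ref{eq:w}) then yield
\be
U(0)=-J\,[1+O(\delta)],\quad u(0)=-\frac{sJ}3\,[1+O(\delta)].
\ee
By continuity, $J$ can be chosen so that $u(0)=\ln(\ell_0/\ell_\infty)$. As $\delta\to0$, Eq.~(\ref{eq:uU}) becomes an equality in the cavity, and so does Eq.~(\ref{eq:bound}).

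Finally, if $U(r)$, $u(r)$ and $A(r)$ form a solution, so do $U(r/X)$, $u(r/X)$ and $A(r/X)$, with the source $X^{-2}j(r/X)$. This is the scaling used for black holes in Ref.~\cite{sen}. It leaves $\ell_0$ and $z$ unchanged and multiplies the radius of the cavity by $X$. It divides the curvature, the density and $\bm E^2$ by $X^2$. Taking $X$ large completes the proof.\footnote{Entangled relativity treats empty regions as limits \cite{chauvineau}. The exterior is filled by the electric field. The cavity can be filled with a small uniform $j$, which changes $k$, $U$ and $u$ by as little as one wishes.}

\medskip

This removes the obstruction with which I began. Given any $\Delta x>0$, choose a cavity with $\ell_0\ll\Delta x$. A photon of reduced wavelength $\Delta x$ has there an energy $\epsilon\ell_0/\Delta x\ll\epsilon$, and a gravitational radius $\ell_0^2/(4\pi\Delta x)\ll\Delta x$. It can also be sent in from infinity, or collected there. Along its path, the product of $\ell$ and its local frequency is proportional to $e^{-U}$. This is largest in the cavity, since $\Delta U\geq0$ implies $U'\geq0$. The photon is thus sub-Planckian all the way.

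Nor is this a matter of units, although $\ell$ is constant by construction in the metric $\tilde g$. What becomes small is the ratio of $\ell$ to any fixed length in $\Lm$, such as the range of an elementary field. In general relativity that ratio is the same everywhere.

One may also ask how much energy is needed. \textit{Let one of these dust solutions have total energy $\En$ and a cavity of radius $N\ell_0$. Then, with $\sigma=\max(s,1/2)$,}
\be
\frac{\ell_0}{\ell_\infty}\geq\left[1+\frac{6+\sigma}{48\pi}\,\frac{\En}{N\epsilon}\right]^{-2}.\label{eq:energy}
\ee
\textit{Conversely, for fixed $N$ and arbitrarily large $\En$, there are solutions with $\ell_0/\ell_\infty\leq C(N\epsilon/\En)^2$ whose curvature nowhere exceeds $C/(N\ell)^2$, where $C$ depends only on $s$.} Thus, unlike in the usual argument, spending more energy keeps improving the resolution.

Indeed, $\En$ is the ADM energy of $\tilde g$, so that $U\sim-G_\infty\En/r$ with $G_\infty=\ell_\infty/(8\pi\epsilon)$. Write $H\sim1+b/r$. Eq.~(\ref{eq:uU}) gives $b\leq(1+\sigma/6)G_\infty\En$, and the concavity of $rH$ gives $rH\leq r+b$. At the wall $r=r_1$ of the cavity, $r_1e^{-U}=N\ell_\infty$ and $U\leq0$. Hence
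\be
N\ell_\infty e^{-u/2}=r_1H\leq N\ell_\infty+b,
\ee
which is Eq.~(\ref{eq:energy}).

For the converse, let $k\to0$ in the first family, and write $\asymp$ for equality up to factors bounded above and below. Since $kb=\int rW\phi\,dr$ has a finite positive limit and $rw$ is bounded, Eq.~(\ref{eq:inverse}) gives
\be
G_\infty\En\asymp k^{-1},\quad N\ell_\infty\asymp k^{-12/13},\quad\frac{\ell_0}{\ell_\infty}\asymp k^{2/13}.
\ee
Hence $\ell_0/\ell_\infty\asymp(N\epsilon/\En)^2$. This relation is invariant under the scaling by $X$, which can be used to fix $N$. As for the curvature, $\phi$ is increasing and concave, so that $0\leq\xi\leq1$. Eqs.~(\ref{eq:inverse}), (\ref{eq:w}) and (\ref{eq:riccati}) then bound $rU'$, $ru'$, $r^2U''$ and $r^2u''$ uniformly in $k$. In the static orthonormal frame, the Riemann tensor of $g$ is therefore $O(e^{2U-2u}/r^2)$. Moreover, for $r\geq r_1$,
\be
re^{-U}=r^{1/13}(rH)^{12/13}e^{6w/13}
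\ee
is at least a constant times $N\ell_\infty$, because $rH$ increases and $w$ is bounded. The curvature is thus $O\big((N\ell)^{-2}\big)$, as stated.

\medskip

There is a second price, which is observational. To linear order and for negligible pressure, Eqs.~(\ref{eq:U}) and (\ref{eq:u}) give $u=s_AU/3$ around a body $A$. A second body $B$ falls with acceleration $-\nabla(U+s_Bu)$, so that Newton's constant is multiplied by $1+s_As_B/3$, whereas light follows the null geodesics of $\tilde g$. If the Sun and the planets have the same sensitivity, the standard scalar-tensor formula \cite{DEF} follows:
\be
\gamma=\frac{3-s^2}{3+s^2}.
\ee
The Cassini measurement $\gamma-1=(2.1\pm2.3)\times10^{-5}$ \cite{cassini} then requires $|s|\lesssim6\times10^{-3}$ at two standard deviations. Matter made of elementary quanta would give $\gamma=1/2$.

For nucleons I can only give a leading-order estimate, along the lines used for the string dilaton \cite{TV,DP}. Suppose that $\Lm$ is the standard model, defined at a wavenumber $\mu$ above the top threshold. Since $1/\hbar$ multiplies the whole Yang--Mills action, $\alpha_s(\mu)\propto\hbar$.\footnote{Ref.~\cite{QoA} finds $\alpha\propto1/\hbar$ by holding $e^2=4\pi\alpha\hbar$ fixed. The quantity that gauge invariance keeps constant in $\Lm$ is instead the coefficient of the gauge field in the covariant derivative.} Neglect the light quark masses, and keep the frequencies of the heavy quarks at their tree-level values. At one loop, the frequency of the nucleon is then proportional to
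\be
\Lambda=\mu^{7/9}(\omega_c\omega_b\omega_t)^{2/27}\exp\left[-\frac{2\pi}{9\alpha_s(\mu)}\right].
\ee
With $\mu\propto\ell^{-p}$, where $p=0$ for a fixed cutoff and $p=1$ for a cutoff tied to the local Planck length, one finds
\be
s_N\simeq1-\frac{7p}9+\frac{2\pi}{9\alpha_s(\mu)}.
\ee
In both cases this exceeds $6$, because $\alpha_s(\mu)<0.11$, and it is about $35$ for a Planckian $\mu$. At this order, the standard model misses the Cassini limit on $s$ by three orders of magnitude or more. The value $\gamma=1$ quoted in Ref.~\cite{doom} is therefore a condition on the completion of $\Lm$: as long as $\kappa$ has a long range, the mass of ordinary matter must be nearly independent of $\hbar$. I do not know of such a completion. But meeting this condition would not bring the minimal length back, since the construction above includes $s=0$.

\section*{Afterword}

Two ideas are often merged in the claim that spacetime is doomed. One is that there is an energy at which gravity becomes strongly quantum. The other is that there is a length below which nothing can be resolved. In general relativity they go together, because $\hbar$ is constant. The solutions given here separate them: the energy $\epsilon$ is the same everywhere, whereas the length $\hbar/\epsilon$ has no positive lower bound, even for fixed conditions at infinity.

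These are statements about the semi-classical theory, and they do not show that Eq.~(\ref{eq:PI}) can be defined at energies of order $\epsilon$. I have not shown that the shells are stable, nor how to assemble them. Eq.~(\ref{eq:energy}) and its converse concern the dust model: at fixed $N$ they ignore pair creation and the size of the particles, which only the limit of large $X$ makes negligible. Lastly, matter loops are expected to generate a potential for $\kappa$, which was set aside here as in Ref.~\cite{doom}. If that potential holds $\kappa$ firmly in place, the Cassini constraint disappears, but the Planck length becomes a constant again.

\end{document}
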